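# Small-$x$ Anomalous Dimensions at All Subleading Orders for Large $N_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest power of $N_f$ at every logarithmic order of the small-$x$ singlet anomalous dimension matrix. These are the terms $(\alpha_s/\omega)^k(\alpha_sN_f)^m$, for all $k$ and $m$, in the $\overline{\rm MS}$ scheme and for any number of colours. The two eigenvalues are roots of a single equation, which we give in closed form. The four entries follow from an algebraic recursion. We reproduce three- and four-loop coefficients that lie beyond next-to-leading accuracy, and we list the corresponding five-loop ones.

## 1. Introduction

Scaling violations at small $x$ are controlled by the poles of the singlet anomalous dimension matrix $\hat\gamma=\int_0^1dx\,x^\omega \hat P(x)$ at $\omega=0$. They are arranged in the hierarchy

$$
\hat\gamma=\sum_{m\ge0}\alpha_s^m\,\hat\gamma^{(m)}(\alpha_s/\omega). \tag{1.1}
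$$

The leading term follows from the BFKL equation [2]. At next-to-leading (NL) level, $m=1$, the quark entries were resummed in Ref. [3]. Camici and Ciafaloni [1] obtained the part of the larger eigenvalue $\gamma_+$ proportional to $N_f$, and the gluonic part was added in Ref. [4]. Later NL developments are found in Refs. [5,6].

For $m\ge2$ we know of no resummation formula for $\gamma_+$. The matrix is known exactly through four loops [7–9]. Its eigenvalues are known at order $1/N_f$ [10], which gives the simple pole in $\omega$ only. For the three-loop kernel there is a collinear approximation [11], and the non-conformal part has been computed in the planar limit [12].

Here we extend the $q\bar q$ result of Ref. [1] to every $m$. We define

$$
a=\frac{\alpha_sN_c}{\pi\omega},\qquad n=\frac{\alpha_sN_f}{6\pi},\qquad \nu=\frac1{N_c^2}=1-\frac{2C_F}{C_A},
$$

and take $N_f\to\infty$, $\omega\to0$ at fixed $a$ and $n$. This limit retains precisely the $N_f^m$ part of each $\hat\gamma^{(m)}$. We shall find that the $\overline{\rm MS}$ eigenvalues $\gamma_\pm$ are the two small roots of

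$$
\gamma(\gamma+n)\,[1-a\chi(\gamma)]=0, \tag{1.2}
$$

$$
\chi(\gamma)=A\,\big[\psi(1)+\psi(h)-\psi(\gamma)-\psi(h-\gamma)-\nu\chi_B(\gamma)\big]_{\varepsilon=-n}. \tag{1.3}
$$

Here $h=1+\varepsilon$, and

$$
A=\frac{\Gamma(4+2\varepsilon)}{6\,\Gamma(1-\varepsilon)\Gamma(1+\varepsilon)\Gamma^2(2+\varepsilon)},\qquad
f(\gamma)=\frac{\pi}{\sin\pi\gamma}\frac{\Gamma(1+\gamma)}{\Gamma(2+2\gamma)},
$$

$$
\chi_B(\gamma)=\Big[1+\frac{4h-1}{2h^2}\,\gamma(h-\gamma)\Big]\frac{f(\gamma)f(h-\gamma)}{f(h)}. \tag{1.4}
$$

Several ingredients come from earlier work. Quark bubbles were summed in the four-dimensional dipole kernel in Ref. [13]. At large $N_c$ they give the Braun–Levin form of the BFKL equation [14]. The role of the $\varepsilon$-dependent kernel in the $\overline{\rm MS}$ scheme was explained in Refs. [3,5]. Balitsky and Chirilli [15] evaluated the kernel at the zero of the $d$-dimensional beta function, and found the digamma combination in (1.3) to NL accuracy. The factor $A$ is the known large-$N_f$ cusp function [10].

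We add the complete kernel at order $1/N_f$ in arbitrary dimension, including the non-planar box, and its exact reduction to a two-channel evolution. We rely on two standard properties of perturbation theory: high-energy factorization [3,16] and collinear factorization [17].

The kernel is obtained in Sec. 2 and its collinear poles are factorized in Sec. 3. In Sec. 4 we derive Eq. (1.2), compare with fixed orders and give five-loop coefficients. Section 5 discusses the scope of the results. Integrals and expansions are collected in Appendices A–C.

## 2. High-Energy Equation at Large $N_f$

### 2.1 Counting and emission probabilities

We work in $4+2\varepsilon$ dimensions with bare coupling $g$, and write

$$
\int_{\bf k}=\int\frac{d^{2h}{\bf k}}{(2\pi)^{2h}},\qquad \Omega=(4\pi)^h\Gamma(h),\qquad \lambda=\frac{g^2N_f}{4\pi}.
$$

Integrating out the quarks gives a gluon action proportional to $N_f$ at fixed $n$. Its loops are therefore counted by $1/N_f$. At spacelike momentum its inverse propagator is

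$$
\Delta({\bf k})={\bf k}^2[1+\Pi({\bf k})],\qquad
\Pi({\bf k})=\frac{4\lambda}{(4\pi)^h}\frac{\Gamma(-\varepsilon)\Gamma^2(2+\varepsilon)}{\Gamma(4+2\varepsilon)}({\bf k}^2)^\varepsilon . \tag{2.1}
$$

By high-energy factorization, the higher poles at $\omega=0$ come from iterating the rapidity evolution kernel. This kernel starts at one loop of the above action, so each iteration gives the finite factor $1/(N_f\omega)$. A further loop in the kernel or in an impact factor costs an uncompensated $1/N_f$. So does a further gluon exchanged with the target. The terms $a^kn^m$ are thus given exactly by the linear equation, with the one-loop kernel and the tree-level impact factors of this action.

Consider a colour dipole crossing the target. At the instant of crossing, the emitted bubble chain is either a gluon or a $q\bar q$ pair. An eikonal line emits at virtuality $-{\bf q}^2$, so the remaining bubbles replace $1/{\bf q}^2$ by $1/\Delta({\bf q})$ in each amplitude. With primes for the conjugate amplitude, the densities per unit rapidity and unit squared charge are

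$$
R_g=\frac{g^2}{\pi}\frac{{\bf q}\cdot{\bf q}'}{\Delta({\bf q})\Delta({\bf q}')},\qquad
R_{q\bar q}=\frac{g^2}{\pi}\frac{\lambda}{\Delta({\bf q})\Delta({\bf q}')}\int_0^1d\xi\,w, \tag{2.2}
$$

$$
w=\frac{({\bf k}_1\!\cdot{\bf k}_2+E)({\bf k}_1'\!\cdot{\bf k}_2'+E')+({\bf k}_1\!\cdot{\bf k}_1')({\bf k}_2\!\cdot{\bf k}_2')-({\bf k}_1\!\cdot{\bf k}_2')({\bf k}_2\!\cdot{\bf k}_1')}{EE'} . \tag{2.3}
$$

The quark and antiquark have momentum fractions $\xi$ and $\bar\xi=1-\xi$, while ${\bf q}={\bf k}_1+{\bf k}_2$ and $E=\bar\xi{\bf k}_1^2+\xi{\bf k}_2^2$.

Equation (2.3) is the tree-level light-cone result, including instantaneous exchange, given by Kovchegov and Weigert in Eqs. (24)–(25) of Ref. [14]. It holds unchanged in any dimension. Indeed, the amplitude is the spin matrix $1+k_1^ik_2^j\gamma^i\gamma^j/E$, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$, and in the spin trace every index is contracted with a momentum.

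### 2.2 Kernel and box eigenvalue

Let $\sigma({\bf r})$ be the dipole cross section. Two-gluon exchange with a colour-singlet set of partons gives $-C_F^{-1}\sum_{i<j}T_i\cdot T_j\,\sigma({\bf z}_i-{\bf z}_j)$. After the emission, the parent dipole at ${\bf x},{\bf y}$ and the pair at ${\bf z}_1,{\bf z}_2$ are both octets. Hence $T_x\cdot T_y=T_1\cdot T_2=1/(2N_c)$. Since $w$ is symmetric in the quark and antiquark, the other four products may be replaced by their average, $-N_c/4$.

We multiply by the emission factor $C_F$ and subtract the virtual term $C_F\sigma({\bf x}-{\bf y})$, which is fixed by unitarity. The emission probability is then weighted by

$$
\frac{N_c}{4}\sum_{i=1,2}\big[\sigma({\bf x}-{\bf z}_i)+\sigma({\bf z}_i-{\bf y})-\sigma({\bf x}-{\bf y})\big]-\frac{\sigma({\bf z}_1-{\bf z}_2)}{2N_c}. \tag{2.4}
$$

The gluon state corresponds to ${\bf z}_1={\bf z}_2$. We now set

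$$
\sigma({\bf r})=\frac{\pi g^2}{N_c}\int_{\bf k}(1-\cos{\bf k}\cdot{\bf r})\,\phi({\bf k}).
$$

The integrations of Appendix A give, with $Y=\log(1/x)$,

$$
\partial_Y\phi({\bf k})=\frac{g^2N_c}{\pi}\int_{{\bf k}'}\left[\frac{\Delta({\bf k}')\phi({\bf k}')}{\Delta({\bf k})\Delta({\bf k}-{\bf k}')}-\frac{\Delta({\bf k})\phi({\bf k})}{2\Delta({\bf k}')\Delta({\bf k}-{\bf k}')}-\nu\frac{{\cal B}({\bf k},{\bf k}')\phi({\bf k}')}{\Delta^2({\bf k})}\right]. \tag{2.5}
$$

The box kernel is

$$
{\cal B}({\bf q},{\bf k})=\lambda\int_0^1d\xi\int_{\boldsymbol\kappa}\big[w(\boldsymbol\kappa,\boldsymbol\kappa)-w(\boldsymbol\kappa,\boldsymbol\kappa+{\bf k})\big], \tag{2.6}
$$

averaged over the direction of ${\bf k}$. In this formula ${\bf q}'={\bf q}$, and $w$ is regarded as a function of the relative momenta $\boldsymbol\kappa={\bf k}_1-\xi{\bf q}$ and $\boldsymbol\kappa'$.

In Appendix B we show that, for $0<\varepsilon<{\rm Re}\,\gamma<1$,

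$$
\Omega\int_{\bf k}{\cal B}({\bf q},{\bf k})({\bf k}^2)^{\gamma-2h}=\Pi({\bf q})({\bf q}^2)^{\gamma-\varepsilon}\chi_B(\gamma),\qquad
\chi_B(\gamma)\equiv-\frac{\varepsilon H(\gamma)}{\gamma(\gamma-\varepsilon)}. \tag{2.7}
$$

The function $H$ so defined is analytic at $\gamma=\varepsilon=0$, and $H(0)=1$. The symmetry $\chi_B(\gamma)=\chi_B(h-\gamma)$ means that ${\cal B}$ is symmetric in its arguments. The residue at $\gamma=\varepsilon$ gives the on-shell limit

$$
\lim_{{\bf k}\to0}{\cal B}({\bf q},{\bf k})/{\bf k}^2=-H(\varepsilon)\,\Pi({\bf q}). \tag{2.8}
$$

## 3. Two-Channel Evolution and Collinear Factorization

### 3.1 Partonic structure functions

We take an on-shell parton $j=q,g$ as the target and go to moment space. As in Ref. [3], we solve order by order in $g^2$, with small $\varepsilon>0$.

Let $F$ be the singlet structure function $F_2$, divided by the mean squared quark charge. At ${\bf q}'={\bf q}$ and ${\bf q}^2=Q^2$, the angular average of $w$ is proportional to the sum of the squared transverse and longitudinal photon wave functions, as Eq. (B.1) shows. The dipole formula [16] therefore reads

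$$
F=F^{(0)}+2\int_{\bf k}{\cal B}({\bf q},{\bf k})\phi({\bf k}),\qquad
F^{(0)}=\delta_{jq}-2H(\varepsilon)\Pi({\bf q})\,\delta_{jg}. \tag{3.1}
$$

The term $F^{(0)}$ has no high-energy gluon exchange. Its gluon part is the $\omega=0$ moment of the on-shell box, taken from (2.8).

The initial condition of (2.5) is the two-gluon exchange $\phi=g^2I_j/(\pi\Delta^2)$. For a quark, $I_q=C_F$. A gluon has squared charge $N_c$, while its $q\bar q$ component of size ${\bf r}$ couples with $N_c-(1-\cos{\bf k}\cdot{\bf r})/N_c$. The probability of this component is the ${\bf q}\to0$ limit of $\lambda w/{\bf q}^2$. By (2.8) and the symmetry of ${\cal B}$, both cases are summarized by

$$
I_j=N_c\big[P_j-\tfrac12\nu F^{(0)}({\bf k})\big],\qquad P_q=\tfrac12,\quad P_g=1. \tag{3.2}
$$

Thus the source and the box term of (2.5) combine into $P_j-\nu F/2$.

We next renormalize the coupling. In our limit the $\overline{\rm MS}$ relation is

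$$
\frac{g^2(\mu^2e^{\gamma_E})^\varepsilon}{(4\pi)^h}=\frac{\alpha_s}{1+n/\varepsilon}.
$$

At momentum ${\bf k}$ we choose $\mu^2={\bf k}^2[e^{\gamma_E\varepsilon}\Gamma(h)A]^{-1/\varepsilon}$. This scale is regular in $\varepsilon$ and tends to $e^{-5/3}{\bf k}^2$. With a dot denoting $\partial_t=\partial/\partial\log{\bf k}^2$, we have

$$
\Pi=-\frac{n}{n+\varepsilon},\qquad
\frac{g^2N_c}{\pi\omega}\frac{({\bf k}^2)^h}{\Omega\,\Delta}=aA,\qquad
\frac{\dot a}{a}=\frac{\dot n}{n}=\varepsilon+n. \tag{3.3}
$$

Let us introduce two densities,

$$
P=P_j+\int_{{\bf k}'^2<{\bf k}^2}\Delta({\bf k}')\phi({\bf k}'),\qquad
\dot S=n(P-S),\quad S|_{g=0}=\tfrac12\delta_{jq}. \tag{3.4}
$$

At zeroth order $2S$ is the singlet quark density and $P-S$ is the gluon density. Equations (3.3) and (3.4) imply

$$
\partial_t(\partial_t-\varepsilon)S=n\dot P,\qquad
S=\tfrac12\delta_{jq}-\Pi\,\delta_{jg}+O(g^4),\qquad
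\phi=-\frac{\Omega\, n\dot P}{\varepsilon\,\Pi\,({\bf k}^2)^{h+1}}.
$$

By (2.7), a term $({\bf k}^2)^\gamma$ in $n\dot P$ contributes $H(\gamma)({\bf q}^2)^\gamma/[\gamma(\gamma-\varepsilon)]$ to $\int{\cal B}\phi$. The first two terms of $S$ reproduce $F^{(0)}$. Equation (3.1) therefore becomes

$$
F=2H(\partial_t)S. \tag{3.5}
$$

The planar terms of (2.5) involve the convolution

$$
(f_1*f_2)({\bf k})=\Omega({\bf k}^2)^h\int_{{\bf k}'}\frac{f_1({\bf k}-{\bf k}')f_2({\bf k}')}{[({\bf k}-{\bf k}')^2\,{\bf k}'^2]^h}.
$$

In terms of it, the moment-space equation is

$$
\dot P=A\Big[a\big(P_j-\tfrac12\nu F\big)+a*\dot P-\frac{\dot P}{2a}\,a*a\Big]. \tag{3.6}
$$

On powers $({\bf k}^2)^{\gamma_1}$ and $({\bf k}^2)^{\gamma_2}$ the convolution is the standard one-loop integral. It multiplies their product by $1/\gamma_1+1/\gamma_2+\Lambda(\gamma_1,\gamma_2)$, where

$$
\Lambda(\gamma_1,\gamma_2)=\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big)\Big[\frac{e(\gamma_1)e(\gamma_2)}{e(\gamma_1+\gamma_2)}-1\Big],\qquad
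e(\gamma)=\frac{\Gamma(h)\Gamma(1+\gamma)}{\Gamma(h-\gamma)}. \tag{3.7}
$$

Since $e(0)=1$, the function $\Lambda$ is analytic at $\gamma_1=\gamma_2=\varepsilon=0$. Let $\Lambda[f_1,f_2]$ denote its power series with $\gamma_i$ replaced by $\partial_t$ acting on $f_i$. Then

$$
f_1*f_2=f_2\int_{-\infty}^tf_1+f_1\int_{-\infty}^tf_2+\Lambda[f_1,f_2].
$$

In (3.6) the terms $\dot P\int a$ cancel between real and virtual emission, and $a\int\dot P$ completes $aP_j$ to $aP$. We obtain

$$
\boxed{\;\dot P=A\Big\{a\big[P-\nu H(\partial_t)S\big]+\Lambda[a,\dot P]-\frac{\dot P}{2a}\Lambda[a,a]\Big\},\qquad \dot S=n(P-S).\;} \tag{3.8}
$$

This system is exact in $a$, $n$ and $\varepsilon$. It contains no poles at $\varepsilon=0$ and no reference to the target.

### 3.2 Minimal subtraction

Assign weight one to $a$, $n$, $\varepsilon$ and $\partial_t$. On the right of (3.8), all terms with derivatives have weight at least two. Repeated substitution of (3.8) and (3.3) therefore removes the derivatives, with finitely many steps at each weight. This gives

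$$
\partial_t\binom PS=G(a,n,\varepsilon)\binom PS, \tag{3.9}
$$

where $G$ is a power series in all three variables and vanishes at zero coupling.

We look for a matrix $C=1+O(\alpha_s)$, regular in $\varepsilon$, and an $\varepsilon$-independent matrix $\hat\gamma$ such that

$$
GC=(\varepsilon+n)\,\alpha_s\partial_{\alpha_s}C+C\hat\gamma. \tag{3.10}
$$

If a subscript $L$ denotes the term of order $\alpha_s^L$, this condition is

$$
\hat\gamma_L+L\varepsilon C_L=G_L+\sum_{k=1}^{L-1}\big(G_{L-k}C_k-C_k\hat\gamma_{L-k}\big)-(L-1)\,nC_{L-1}. \tag{3.11}
$$

By induction the right-hand side is regular. Its value at $\varepsilon=0$ is $\hat\gamma_L$, and the remainder fixes $C_L$. The solution thus exists and is unique. The fundamental solution of (3.9) is $CZ$, where $\dot Z=\hat\gamma Z$ and $Z-1$ is a series of pure poles in $\varepsilon$.

It remains to identify $\hat\gamma$. By (3.5) and (3.9), the pair $(F,\dot F/n)$ is obtained from $(P,S)$ by a regular matrix. At zero coupling the pair equals $\big(2S,\,2H(\varepsilon)(P-S)\big)$, so this matrix has a regular inverse.

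Collinear factorization expresses the same pair, for both targets, as a regular matrix times the transition matrix $Z_{\overline{\rm MS}}$. It follows that $ZZ_{\overline{\rm MS}}^{-1}$ is regular. It also differs from unity by pure poles, so $Z=Z_{\overline{\rm MS}}$.

Hence (3.11) yields the $\overline{\rm MS}$ anomalous dimension matrix, in the basis $(P,S)$, to all orders in $a$ and $n$. Equation (3.5) and the matrix $C$ give the $F_2$ coefficient functions to the same accuracy.

## 4. Resummed Anomalous Dimensions

### 4.1 Eigenvalue equation

Equation (3.10) is an identity of power series, so we may set $\varepsilon=-n$. The derivative term drops out, and $\hat\gamma$ is similar to $G(a,n,-n)$.

At this value $\dot a=\dot n=0$, and the system (3.8) has constant coefficients. On an eigenvector of $G$ with eigenvalue $\gamma$ it reduces to

$$
(\gamma+n)S=nP,\qquad
\gamma P=aA\big\{P-\nu H(\gamma)S+\gamma\big[\Lambda(0,\gamma)-\tfrac12\Lambda(0,0)\big]P\big\}. \tag{4.1}
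$$

From (3.7) we have

$$
\Lambda(0,\gamma)=\psi(1)+\psi(h)-\psi(1+\gamma)-\psi(h-\gamma),\qquad \Lambda(0,0)=0.
$$

Using (2.7), the determinant of (4.1) is exactly the left-hand side of (1.2).

This determinant is analytic near $\gamma=a=n=0$ and equals $\gamma^2$ at zero coupling. It therefore has exactly two small roots. Both eigenvalues of $\hat\gamma$ are roots, and they differ already at one loop. This establishes Eq. (1.2).

We can draw the following conclusions.

**1.** The trace $T$ and the determinant are convergent series in $a$ and $n$ near the origin:

$$
T=-n+\sum_{k\ge1}\frac{a^k}{k}\oint\frac{d\gamma}{2\pi i}\chi^k,\qquad
\det\hat\gamma=-(1-\nu)\,naA\,\exp\sum_{k\ge1}\frac{a^k}{k}\oint\frac{d\gamma}{2\pi i\gamma}\chi^k . \tag{4.2}
$$

Here $\varepsilon=-n$, and the contour is a small circle around $0$ and $-n$. To see this, write $1-a\chi$ as $(\gamma-\gamma_+)(\gamma-\gamma_-)/[\gamma(\gamma+n)]$ times a function that is analytic and non-zero in the disc. Then compare the Laurent coefficients of $\gamma^{-1}$ and $\gamma^0$ in the logarithm, and use the residue $(1-\nu)A$ of $\chi$ at $\gamma=0$.

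**2.** Expanding $\chi=\chi_0+n\chi_1+n^2\chi_2+\dots$ gives the resummation formula at each level of (1.1). Define $\gamma_0$ by $1=a\chi_0(\gamma_0)$, with $\chi_0=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Then

$$
\gamma_+=\gamma_0-n\frac{\chi_1}{\chi_0'}-n^2\Big[\frac{\chi_2}{\chi_0'}-\frac{\chi_1\chi_1'}{\chi_0'^2}+\frac{\chi_1^2\chi_0''}{2\chi_0'^3}\Big]+O(n^3), \tag{4.3}
$$

where all functions are taken at $\gamma_0$, and

$$
\begin{aligned}
\chi_1&=-\tfrac53\chi_0+\psi'(1-\gamma)-\zeta_2-\nu B,\\
\chi_2&=-\tfrac13\chi_0+\tfrac53[\zeta_2-\psi'(1-\gamma)]-\zeta_3-\tfrac12\psi''(1-\gamma)+\nu B\,(\tfrac53+\ell),\\
B&=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,\frac{3[1+\frac32\gamma(1-\gamma)]}{(3-2\gamma)(1-4\gamma^2)},\\
\ell&=\pi\cot\pi\gamma+\psi(2-\gamma)-\psi(2)-2\psi(4-2\gamma)+2\psi(4)+\frac{\gamma(1+2\gamma)}{2+3\gamma(1-\gamma)}.
\end{aligned} \tag{4.4}
$$

**3.** The smaller eigenvalue follows by dividing (1.2) by $a$ and expanding at $\gamma=O(n)$:

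$$
\gamma_-=-(1-\nu)\,n\Big[1+\nu n\Big(\frac1a+\frac{13}6\Big)+O(n^2)\Big]. \tag{4.5}
$$

Each order in $n$ is a polynomial in $1/a$. Thus $\gamma_-$ has no small-$x$ enhancement in this limit.

### 4.2 Matrix entries and fixed-order comparison

We first compare with the four-dimensional kernel of Ref. [1]. In (3.8) we set $\varepsilon=0$ and insert $\dot P=e^{\gamma t}$. We use $\partial_t^ja=j!\,n^ja$ and $H(\partial_t)S=B(\partial_t)(n\dot P)$. Moving to the scale $\mu^2={\bf k}^2$ divides $a$ and $n$ by $1+5n/3$. The right-hand side then becomes $a(\chi_0+nK_1+n^2K_2+\dots)\dot P$, with

$$
\begin{aligned}
K_1&=\tfrac12(\chi_0^2+\chi_0')-\tfrac53\chi_0-\nu B,\\
K_2&=\tfrac13(\chi_0^3+3\chi_0\chi_0'+\chi_0'')-\tfrac{22}3\zeta_3-\nu B'-\tfrac{10}3K_1-\tfrac{25}9\chi_0 .
\end{aligned} \tag{4.6}
$$

The term $nK_1$ is Eq. (4.6) of Ref. [1]. The term $n^2K_2$ is the $N_f^2$ part of the next order, in the same convention.

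Returning to the $\overline{\rm MS}$ matrix, we parametrize its entries as

$$
\gamma_{qq}=(1-\nu)s,\qquad \gamma_{qg}=2(n+s+\nu\delta),\qquad
\gamma_{gq}=\tfrac12(1-\nu)(u-s),\qquad \gamma_{gg}=T-\gamma_{qq}. \tag{4.7}
$$

Through four loops, the recursion (3.11) with the expansions of Appendix C gives

$$
\begin{aligned}
s={}&\tfrac53an+\tfrac{14}9a^2n+\tfrac23an^2+\big(\tfrac{82}{81}+2\zeta_3\big)a^3n\\
&+\big[\tfrac{32}{27}-2\zeta_3-\nu\big(\tfrac{821}{81}-\tfrac{23}9\zeta_2+\zeta_3\big)\big]a^2n^2+(1-6\zeta_3)an^3,\\[2pt]
\delta={}&-\tfrac{77}{36}an^2-\big(\tfrac{118}{81}+2\zeta_3\big)a^2n^2-\big(\tfrac{34}{27}-4\zeta_3\big)an^3,\\[2pt]
u={}&u_0-\nu\big[\big(\tfrac{95}{36}-\zeta_2\big)a^2n+\big(\tfrac{2441}{324}-\tfrac{13}6\zeta_2\big)a^3n-\big(\tfrac{55}9-\tfrac{10}3\zeta_2+3\zeta_3\big)a^2n^2\big],\\[2pt]
T={}&u_0-n-\nu\big[\tfrac{13}6an+\big(\tfrac{71}{18}-\zeta_2\big)a^2n-\tfrac{65}{18}an^2+\big(\tfrac{233}{27}-\tfrac{13}6\zeta_2+4\zeta_3\big)a^3n-\tfrac89an^3\big]\\
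&+\big[\nu\big(\tfrac{140}{27}-\tfrac{10}3\zeta_2+7\zeta_3\big)+\nu^2\big(\tfrac{1855}{108}-\tfrac{13}3\zeta_2\big)\big]a^2n^2,
\end{aligned} \tag{4.8}
$$

where $u_0=a-\frac53an-\frac13an^2+2\zeta_3(a^4+a^3n)-(\frac13-2\zeta_3)an^3$.

In the expansion $\hat P=\sum_l(\alpha_s/4\pi)^{l+1}\hat P^{(l)}$, a term $a^kn^m$ contributes

$$
(4N_c)^k\Big(\frac{2N_f}3\Big)^m\frac{\log^{k-1}(1/x)}{(k-1)!}
$$

to $x\hat P^{(k+m-1)}$. No fixed-order splitting function entered our derivation, so the following comparisons are independent tests.

At three loops, the $N_f^2$ terms of $x\hat P^{(2)}$ are

$$
qq:\ \tfrac{64}{27}C_F,\qquad qg:\ \tfrac{1232}{81}C_F-\tfrac{424}{81}C_A,\qquad
gq:\ -\tfrac{16}9C_F,\qquad gg:\ \tfrac{472}{81}C_A-\tfrac{1232}{81}C_F .
$$

For $N_c=3$ they equal $3.1605$, $4.5761$, $-2.3704$ and $-2.7984$, in agreement with Ref. [7].

At four loops, the last two terms of $s$ give

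$$
\begin{aligned}
xP^{(3)}_{qq}\ni{}&N_f^2C_F\log x\,\Big[\tfrac{92800}{729}C_A-\tfrac{210176}{729}C_F-\tfrac{2944}{81}\zeta_2(C_A-2C_F)+\zeta_3\big(\tfrac{128}3C_A-\tfrac{256}9C_F\big)\Big]\\
&+N_f^3C_F\big(\tfrac{64}{27}-\tfrac{128}9\zeta_3\big).
\end{aligned} \tag{4.9}
$$

Every coefficient agrees with the small-$x$ limit given in Ref. [8]. The $a^3n$ terms also give

$$
x\Big(P^{(3)}_{gq}-\frac{C_F}{C_A}P^{(3)}_{gg}\Big)\ni N_fC_AC_F(C_A-2C_F)\big(\tfrac{16}9+\tfrac{128}3\zeta_3\big)\log^2x ,
$$

which is the $N_f$ part of Eq. (19) of Ref. [9].

One further step of the recursion gives the five-loop terms. The coefficients of $a^3n^2$ are

$$
\begin{aligned}
s:\ &\tfrac{86}{81}-\tfrac{35}3\zeta_3+\tfrac94\zeta_4-\nu\big(\tfrac{44395}{1296}-\tfrac{217}{24}\zeta_2+\tfrac{151}{24}\zeta_3-\tfrac{73}{24}\zeta_4\big),\\
\delta:\ &-\tfrac{2867}{3888}-\tfrac{65}{12}\zeta_3,\\
u:\ &3\zeta_4-10\zeta_3+\nu\big(\tfrac{9635}{972}-\tfrac{62}9\zeta_2+\tfrac{55}6\zeta_3+\tfrac92\zeta_4\big)+\nu^2\big(\tfrac{246239}{7776}-\tfrac{5023}{432}\zeta_2-\tfrac7{12}\zeta_3-\tfrac5{12}\zeta_4\big),\\
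T:\ &3\zeta_4-10\zeta_3+\nu\big(\tfrac{817}{81}-\tfrac{62}9\zeta_2+\tfrac{211}6\zeta_3-\tfrac34\zeta_4\big)+\nu^2\big(\tfrac{27365}{324}-\tfrac{151}6\zeta_2+\tfrac{26}3\zeta_3-8\zeta_4\big).
\end{aligned} \tag{4.10}
$$

Those of $a^2n^3$ are

$$
\begin{aligned}
s:\ &\tfrac53+\tfrac56\zeta_3-6\zeta_4-\nu\big(\tfrac{1135}{243}+\tfrac{259}{54}\zeta_2-\tfrac{283}{12}\zeta_3-\tfrac13\zeta_4\big),\\
\delta:\ &-\tfrac{437}{324}+\tfrac{41}3\zeta_3-\tfrac94\zeta_4+\nu\big(\tfrac{229391}{7776}-\tfrac{3025}{432}\zeta_2-\tfrac7{12}\zeta_3-\tfrac73\zeta_4\big),\\
u:\ &\nu\big(\tfrac{475}{162}+\tfrac{19}9\zeta_2-\tfrac{41}4\zeta_3+4\zeta_4\big),\\
T:\ &\nu\big(\tfrac{59}{27}+\tfrac{19}9\zeta_2-\tfrac{70}3\zeta_3+13\zeta_4\big)-\nu^2\big(\tfrac{745}{18}-\tfrac{689}{36}\zeta_2+\tfrac{91}3\zeta_3\big).
\end{aligned} \tag{4.11}
$$

As a check on the algebra, the trace and determinant of these entries agree with the residues in (4.2). For $N_c=3$ we find, in particular,

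$$
xP^{(4)}_{gg}\ni 3049.6\,N_f^2\log^2x-13.17\,N_f^3\log x . \tag{4.12}
$$

## 5. Discussion

Equations (1.2) and (3.11) determine the $N_f^m$ part of the singlet matrix at every level $m$ of the small-$x$ hierarchy. The cases $m=0,1$ contain the BFKL anomalous dimension and its known $q\bar q$ correction. To our knowledge, the terms $a^kn^m$ with $k,m\ge2$ have not been published beyond four loops.

The result also makes the two-channel structure explicit. It was observed in Ref. [1] that a finite-order BFKL kernel cannot describe $\gamma_-$, because a whole chain of collinear singular kernels contributes at $\gamma\sim\alpha_s$. In our limit this chain is summed exactly. The multiple poles at $\gamma=0$ resolve into a quark pole at $\gamma=0$, with residue $(1-\nu)A$, and a gluon pole at $\gamma=-n$, with residue $\nu AH(-n)$. The second pole comes entirely from the non-planar box. For $N_c\to\infty$ it disappears, and one eigenvalue is exactly $-n$.

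We have not computed the lower powers of $N_f$ at each level. For physical $N_f$ they are not small, so our formulas are exact constraints on the splitting functions and should not be used as numerical approximations to them. The complete $m=2$ resummation still requires the rest of the three-loop kernel, whose $N_f^2$ part is fixed by (4.6).

## Appendix A: Planar Integrals

The first term of (2.4) depends on only one member of the pair. Integrating over the position of the other sets ${\bf k}_2={\bf k}_2'={\bf l}$, and (2.3) becomes

$$
w=\frac{{\bf l}^2\,{\bf k}_1\cdot{\bf k}_1'}{EE'}+\frac{{\bf k}_1\cdot{\bf l}}{E}+\frac{{\bf k}_1'\cdot{\bf l}}{E'}+1 .
$$

The $\xi$-integrals are elementary:

$$
\int_0^1d\xi\,w={\cal L}({\bf k}_1,{\bf k}_1')+{\cal L}({\bf k}_1,{\bf l})+{\cal L}({\bf k}_1',{\bf l})+1,\qquad
{\cal L}({\bf k},{\bf l})={\bf k}\cdot{\bf l}\,\frac{\log({\bf k}^2/{\bf l}^2)}{{\bf k}^2-{\bf l}^2}. \tag{A.1}
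$$

In relative variables, $E=\boldsymbol\kappa^2+\xi\bar\xi{\bf q}^2$ and ${\bf k}_1\cdot{\bf k}_2+E=(1-2\xi){\bf q}\cdot\boldsymbol\kappa+2\xi\bar\xi{\bf q}^2$. Since scaleless integrals vanish,

$$
\lambda\int_{\bf l}{\cal L}({\bf q}-{\bf l},{\bf l})=\lambda\int_0^1d\xi\int_{\boldsymbol\kappa}\frac{2\xi\bar\xi{\bf q}^2}{\boldsymbol\kappa^2+\xi\bar\xi{\bf q}^2}=\tfrac12{\bf q}^2\Pi({\bf q}).
$$

The first term of (A.1) gives the same integral at ${\bf q}-{\bf q}'$, with the opposite sign. Adding $R_g$, we find the one-particle density

$$
R({\bf q},{\bf q}')=\frac{g^2}{2\pi}\,\frac{\Delta({\bf q})+\Delta({\bf q}')-\Delta({\bf q}-{\bf q}')}{\Delta({\bf q})\Delta({\bf q}')}. \tag{A.2}
$$

The dipole emits with the factor $e^{i{\bf q}\cdot({\bf z}-{\bf x})}-e^{i{\bf q}\cdot({\bf z}-{\bf y})}$. Take a single mode $\sigma=c_{\bf k}\equiv1-\cos{\bf k}\cdot{\bf r}$ and integrate over ${\bf z}$. With ${\bf q}'={\bf q}-{\bf k}$, the first term of (2.4) gives

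$$
\frac{N_c}2\int_{\bf q}\big[R({\bf q},{\bf q})+R({\bf q}',{\bf q}')-2R({\bf q},{\bf q}')\big]\,(c_{\bf q}+c_{{\bf q}'}-c_{\bf k}).
$$

The square bracket equals $g^2\Delta({\bf k})/[\pi\Delta({\bf q})\Delta({\bf q}')]$. This yields the first two terms of (2.5).

In the last term of (2.4), integration over the centre of the pair sets ${\bf q}'={\bf q}$. The squared emission factor is then $2c_{\bf q}$, and the box term of (2.5) follows.

## Appendix B: Mellin Transform of the Box

At ${\bf q}'={\bf q}$ we may drop the terms odd in $1-2\xi$, which leaves

$$
EE'w={\bf q}^2\,\boldsymbol\kappa\cdot\boldsymbol\kappa'-4\xi\bar\xi\,({\bf q}\cdot\boldsymbol\kappa)({\bf q}\cdot\boldsymbol\kappa')+4(\xi\bar\xi{\bf q}^2)^2 .
$$

Let $M^2=\xi\bar\xi{\bf q}^2$. The Fourier transform of $1/E$ is $D(r)=(2\pi)^{-h}(M/r)^\varepsilon K_\varepsilon(Mr)$. For isotropic $\phi$ we get

$$
\int_{\bf k}{\cal B}\phi=\lambda{\bf q}^2\int_0^1d\xi\int d^{2h}{\bf r}\,\Big[\Big(1-\frac{2\xi\bar\xi}h\Big)(\nabla D)^2+4\xi\bar\xi M^2D^2\Big]\int_{\bf k}c_{\bf k}\,\phi . \tag{B.1}
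$$

For $\phi=({\bf k}^2)^{\gamma-2h}$ and $\bar\gamma=h-\gamma$, the last integral is

$$
-\frac{\Gamma(-\bar\gamma)}{(4\pi)^h\Gamma(h+\bar\gamma)}\Big(\frac{r^2}4\Big)^{\bar\gamma}.
$$

The standard moments of squared Bessel functions give

$$
\int d^{2h}{\bf r}\,\Big(\frac{r^2}4\Big)^{\bar\gamma}\big\{(\nabla D)^2,\ M^2D^2\big\}
=\frac{(M^2)^{\gamma-1}\Gamma(h+\bar\gamma)\Gamma^2(1+\bar\gamma)\Gamma(1-\gamma)}{\Omega\,\Gamma(2+2\bar\gamma)}\,\big\{h+\bar\gamma,\ 1-\gamma\big\}.
$$

The remaining integral is

$$
\int_0^1d\xi\,(\xi\bar\xi)^{\gamma-1}\Big[\Big(1-\frac{2\xi\bar\xi}h\Big)(h+\bar\gamma)+4\xi\bar\xi(1-\gamma)\Big]
=\frac{2\Gamma(\gamma)\Gamma(1+\gamma)}{\Gamma(2+2\gamma)}\,\frac{2h^2+(4h-1)\gamma\bar\gamma}{h}.
$$

We multiply these factors and use $\Pi=4h\lambda f(h)({\bf q}^2)^\varepsilon/(4\pi)^h$. The result is Eq. (2.7), with $\chi_B$ as in (1.4).

To display the analyticity of $H$, define

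$$
y=\gamma(\gamma-\varepsilon),\qquad \tau=\frac{13}6-\frac{\varepsilon^2}{6h^2},\qquad {\cal G}(z)=\frac{\Gamma^2(1+z)\Gamma(1-z)}{\Gamma(1+2z)}.
$$

The identities $f(z)={\cal G}(z)/[z(1+2z)]$ and $f(1+z)=-f(z)/(6+4z)$ then give

$$
H=\frac{1+\tau\gamma-\frac{3+4\varepsilon}{6h^2}\,y\,(1+2\gamma)}{\big(1-\frac{4y}{1+2\varepsilon}\big)\big(1-\frac{4y}{9+6\varepsilon}\big)}\;\frac{{\cal G}(\gamma){\cal G}(\varepsilon-\gamma)}{{\cal G}(\varepsilon)}. \tag{B.2}
$$

## Appendix C: Expansion Through Five Loops

The logarithm of the last factor in (B.2) is $-\zeta_2y+7\zeta_3\varepsilon y-13\zeta_4(\varepsilon^2y+\frac12y^2)+\dots$. Through weight four we therefore have $H=1+\tau\gamma+y(\eta_0+\eta_1\gamma+\eta_2y)$, with

$$
\begin{aligned}
\eta_0&=\tfrac{71}{18}-\zeta_2+\big(7\zeta_3-\tfrac{215}{27}\big)\varepsilon+\big(\tfrac{2597}{162}-13\zeta_4\big)\varepsilon^2,\\
\eta_1&=\tfrac{233}{27}-\tfrac{13}6\zeta_2+\big(\tfrac{91}6\zeta_3-\tfrac{1402}{81}\big)\varepsilon,\\
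\eta_2&=\tfrac{1276}{81}-\tfrac{71}{18}\zeta_2-\tfrac{21}4\zeta_4 .
\end{aligned}
$$

With $A_3=\frac13-2\zeta_3$, the other ingredients are

$$
\begin{aligned}
A&=1+\tfrac53\varepsilon-\tfrac13\varepsilon^2+A_3\varepsilon^3-\big(\tfrac13+\tfrac{10}3\zeta_3-3\zeta_4\big)\varepsilon^4+\dots,\\
\Lambda&=(2\zeta_3-3\zeta_4\varepsilon)(\gamma_1+\gamma_2)(\gamma_1+\gamma_2-\varepsilon)+\dots
\end{aligned}
$$

Writing $\hat y=\partial_t(\partial_t-\varepsilon)$, the first equation of (3.8) becomes, through weight five,

$$
\begin{aligned}
\frac{\dot P}A={}&a(P-\nu S-\nu\tau\dot S)-\nu a(\eta_0+\eta_1\partial_t+\eta_2\hat y)(n\dot P)\\
&+(2\zeta_3-3\zeta_4\varepsilon)\big[\hat y(a\dot P)-a(n+\varepsilon)(3n+\varepsilon)\dot P\big].
\end{aligned} \tag{C.1}
$$

Let bars denote the $\overline{\rm MS}$ densities, and set $U=a(\bar P-\nu\bar S)$ and $V=\nu n(\bar P-\bar S)$. Through weight three, the transformation $C$ is

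$$
\begin{aligned}
P&=\bar P+\big(\tfrac53-\tfrac13\varepsilon+\tfrac{25}{18}a+\tfrac16n+c_1\big)U+\big(c_2-\tfrac{71}{36}a\big)V,\\
S&=\bar S+\big(c_3-\tfrac16n\big)U+c_4V,
\end{aligned}
$$

where

$$
\begin{aligned}
c_1={}&A_3\big(\varepsilon^2-\tfrac12\varepsilon n+\tfrac13n^2\big)+\big(\zeta_3-\tfrac59\big)\varepsilon a+\big(\tfrac{125}{162}+\tfrac83\zeta_3\big)a^2\\
&+\big[\tfrac5{18}+2\zeta_3-\nu\big(\tfrac{1555}{162}-\tfrac{23}9\zeta_2+\tfrac53\zeta_3\big)\big]an,\\
c_2={}&\big(\tfrac{11}{18}-\zeta_3\big)\varepsilon a-\big(\tfrac{367}{324}+\tfrac83\zeta_3\big)a^2-c_4,\\
c_3={}&A_3\big(\tfrac12\varepsilon n-\tfrac23n^2\big)+\big(\tfrac23\zeta_3-\tfrac{13}{54}\big)an,\\
c_4={}&\big(\tfrac7{27}-\tfrac23\zeta_3\big)an .
\end{aligned}
$$

Substitution into (C.1) and $\dot S=n(P-S)$ cancels all $\varepsilon$-dependence through weight four and leaves (4.8). At weight five, the terms in $\varepsilon^4,\varepsilon^3,\varepsilon^2,\varepsilon$ are removed in turn by (3.11) with $L=1,\dots,4$. The remainder is $\hat\gamma_5$, which contains (4.10) and (4.11). Its $a^4n$ term in $s$ is $\frac{122}{243}+\frac{25}6\zeta_3$, in agreement with Ref. [3].
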